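\documentclass[reprint,aps,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\begin{document}

\title{Optimal spin-photon interface based on NV centers in hot nanomechanical resonators plus linear superconducting cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best performance of a hybrid device in which a nitrogen-vacancy (NV) spin couples to a linear microwave cavity through a thermally driven mechanical resonator. We optimize over all spin controls, spin memories, parametric drives, homodyne feedback and heralding rules. The reachable spin-photon states are characterized exactly and depend on a single cooperativity $C$, formed with the spin noise that acts through the coupling operator. The smallest error for transferring a qubit into the zero- and one-photon states is $\sqrt{3/C}+O(1/C)$, and a negative Wigner function can be produced if and only if $C>4$. Given a fast electromechanical swap, one short heralded pulse comes within a factor $1.06$ of the optimal error. For a spin that only dephases, as assumed in the original proposal, the error of this scheme can be made independent of the spin-phonon coupling, so that this coupling need not be strong.
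\end{abstract}
\maketitle

\section{Introduction}

Solid-state spins store quantum information well, while superconducting circuits process it quickly. Their direct magnetic coupling is too weak to connect them at the level of one spin and one photon, and mechanical resonators have been widely studied as intermediaries \cite{Rabl,Li,Neuman,Raniwala}. Li \emph{et al.} \cite{Li} proposed a diamond beam that couples to an embedded NV spin through a magnetic field gradient, and to a coplanar waveguide cavity through a driven dielectric force. They transferred states through dark polaritons or virtual phonons, and simulated a fidelity above $90\%$ with the spin-phonon coupling ten times larger than the decoherence rates.

The main obstacle is that the spin-phonon coupling must compete with thermal noise. It remains the bottleneck in recent designs, where sequential swaps are estimated to give a fidelity of about $70\%$ \cite{FLi}. Two remedies have been explored. Parametric driving enlarges the coupling exponentially \cite{Leroux,LiNori}, although for certain squeezing sequences the noise is known to grow as fast \cite{Tiwari}. Heralding lowers the error of a spin-spin link from order $C^{-1/2}$ \cite{Schuetz} to order $\ln C/C$ \cite{Rosenfeld}. These works each analyze particular protocols. To our knowledge, the best spin-photon fidelity obtainable from all such resources together has not been determined.

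In this work we solve this optimization problem. We show that the device is equivalent to a one-parameter family of single-mode noise channels, however many modes and rounds of feedback are used. This gives the optimal error, including its constant, for the transfer of a qubit and for general pure target states. In particular, the gain that heralding brings to two spins is impossible for a spin and a linear cavity. We also give a simple protocol that nearly reaches the optimum and removes the requirement of strong spin-phonon coupling in Ref.~\cite{Li}.

Several ingredients are borrowed. The simulation of a quantum nondemolition (QND) coupling by one transmitted mode follows Filip \cite{Filip}, and the noise level at which a coupling becomes classical was studied in Refs.~\cite{Hofmann,Kafri}. Steering of Gaussian states as a source of Wigner negativity is due to Walschaers and Treps \cite{Walschaers}. We also use weak values \cite{AAV}, noiseless attenuation \cite{Micuda,Blandino} and weak heralded pulses \cite{DLCZ,Galland,Rao}. Related restrictions on linear optics \cite{Eisert,Niset,Berry,Upadhyaya} concern the processing of given states or channels. Here the non-Gaussian element is part of the device and is itself under arbitrary control.

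\section{Description of the device}

\subsection{The setup}

We use the Hamiltonian of Ref.~\cite{Li} with $\hbar=1$,
\begin{align}
\mathcal H={}&\tfrac12\omega_+\sigma_z+\omega_{\rm m}b^\dagger b+\Delta a^\dagger a\nonumber\\
&+g(a^\dagger b+ab^\dagger)+\lambda(b\sigma_++b^\dagger\sigma_-).
\end{align}
Here $a$ is the cavity mode, $b$ is the beam mode, and the spin states are $|\up\rangle=|{-1}\rangle$ and $|\dn\rangle=|0\rangle$. The coupling $g$ and the detunings are tunable. The master equation is
\begin{align}
\dot\rho={}&-i[\mathcal H,\rho]+\Gamma(\D[b]+\D[b^\dagger])\rho+\kappa\D[a]\rho\nonumber\\
&+\gamma_{\rm s}\D[\sigma_z]\rho+\gamma(\D[\sigma_+]+\D[\sigma_-])\rho,\label{ME}
\end{align}
with $\D[o]\rho=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$ and heating rate $\Gamma=n_{\rm th}\gamma_{\rm m}$.

Equation (\ref{ME}) differs from the model of Ref.~\cite{Li} in two ways. We take $n_{\rm th}\gg1$ and drop a term $\gamma_{\rm m}\D[b]$. That term generates a Gaussian channel, so all our upper bounds on fidelities also hold with it. We also include a spin-flip rate $\gamma$, which is set to zero in Ref.~\cite{Li}. It describes field noise acting through the same spin operator as the motion of the beam. We define
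\begin{equation}
C=\frac{\lambda^2}{\Gamma\gamma},\qquad \delta=C^{-1/2},
\end{equation}
and assume $\gamma>0$ in this section. For a longitudinal coupling $\lambda\sigma_z(b+b^\dagger)$ with force noise $\Gamma\D[b+b^\dagger]$ \cite{Rabl}, Results 1--3 hold with the dephasing rate in place of $\gamma$, by the same derivations.

Quadratures $r=(x,p)^T$ obey $[r_j,r_k]=i\Omega_{jk}$, and the vacuum has covariance matrix $I/2$.

\subsection{Allowed protocols}

A protocol consists of finitely many periods of evolution under Eq.~(\ref{ME}), separated by ideal instantaneous operations of two kinds.

(i) The \emph{spin side} contains the NV spin and any noiseless memory, such as nuclear spins. All quantum operations and measurements are allowed on it.

(ii) The \emph{circuit side} contains the beam, the cavity and finitely many auxiliary modes, initially in a Gaussian state. All Gaussian channels and homodyne measurements are allowed on it, with no limit on squeezing.

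The two sides are initially uncorrelated. Every choice may depend arbitrarily on all earlier outcomes from both sides, and the protocol may herald on any event of nonzero probability. Its output is a state of the cavity and a finite-dimensional part $R$ of the memory. We write $\mathcal S_C$ for the trace-norm closure of all outputs, so that limits such as continuous control and feedback are included.

This class contains both protocols of Ref.~\cite{Li}, as well as cooling, dynamical decoupling and parametric amplification. It excludes Josephson qubits, photon counters and control of the intrinsic baths.

\subsection{Equivalent noise channel}

For $0\le A\le\delta$, let $\E_A$ be the single-mode channel that multiplies both quadratures by $\sqrt\eta$ and adds Gaussian noise of variance $y$ to each, where
\begin{equation}
\eta=\frac{A(1+A)}{A+\delta^2},\qquad y=A+\frac{1-\eta}{2}.\label{family}
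\end{equation}
As $A$ grows, $\eta$ increases from 0 to 1. The channel $\E_0$ prepares the vacuum. The channel $\E_\delta\equiv\N_\delta$ applies random displacements of variance $\delta$ per quadrature.

\textbf{Result 1.} \emph{For every $C$, the set $\mathcal S_C$ is the closed convex hull of the states}
\begin{equation}
U\,(\id_R\otimes\E_A)(\rho)\,U^\dagger,\label{normal}
\end{equation}
\emph{where $0\le A\le\delta$, $\rho$ is any state of $R$ and one mode, and $U$ is a Gaussian unitary on the cavity.}

Appendix~\ref{A} shows that no other state can be reached, and Appendix~\ref{B} shows that all these states can be. The rates $\kappa$ and $\gamma_{\rm s}$, the initial temperature of the beam and the available squeezing do not enter. Amplifying a quadrature of the beam reduces the effect of spin noise on that quadrature, but increases the thermal noise in the conjugate one. The product of the two variances stays equal to $\delta^2$, and additional modes and measurements cannot remove this noise.

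\subsection{Optimal fidelities}

Let $R$ be a qubit and $|\Phi\rangle=(|0\rangle_R|0\rangle+|1\rangle_R|1\rangle)/\sqrt2$, where the second label is the photon number. Let $F_*$ be the supremum of $\langle\Phi|\omega|\Phi\rangle$ over $\omega\in\mathcal S_C$.

\textbf{Result 2.} \emph{With $G_0=1+\delta/\sqrt3$, for every $C$,}
\begin{align}
F_*&\le\max\Big\{\frac34,\ \frac12+\frac{1}{2(1+\sqrt3\,\delta)^2}\Big\},\label{upper}\\
F_*&\ge\frac{1}{2G_0}\Big[1+\frac{1}{G_0(1+\sqrt3\,\delta)}\Big].\label{lower}
\end{align}
\emph{Hence $1-F_*=\sqrt{3/C}+O(1/C)$.}

The two bounds are already close at moderate cooperativity. They give $0.853\le F_*\le0.864$ at $C=100$, and $0.9829\le F_*\le0.9832$ at $C=10^4$. No allowed protocol reaches $99\%$ unless $C>2.9\times10^4$.

The same law holds for other targets.

\textbf{Result 3.} \emph{Let $|\psi\rangle$ be a pure state of $R$ and the cavity with all photon-number moments finite, whose cavity covariance matrix $V$ has $\det V>1/4$. As $C\to\infty$,}
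\begin{equation}
1-\sup_{\omega\in\mathcal S_C}\langle\psi|\omega|\psi\rangle=\sqrt{\frac{4\det V-1}{C}}+O(1/C).\label{general}
\end{equation}

The constant in the remainder depends on $\psi$. The excluded case $\det V=1/4$ is a pure Gaussian cavity state, which can be prepared without error. Both results are derived in Appendix~\ref{C}.

\section{Realistic considerations and experimental parameters}

The optimal protocol of Appendix~\ref{B} needs unbounded squeezing and memory, and its success probability tends to zero. We now describe a protocol that needs no squeezing and keeps $g$ and $\kappa$ finite. It adapts the weak-pulse method of Refs.~\cite{DLCZ,Galland}.

(i) Cool the beam to a thermal occupation $n_0$. Prepare the cavity in the vacuum and the spin in $|\up\rangle$.

(ii) With $g=0$, bring the spin into resonance for a time $t\le1/\lambda$.

(iii) Herald on the spin measurement operator $\lambda t|\up\rangle\langle\up|+|\dn\rangle\langle\dn|$, which balances the two amplitudes. Move the spin qubit into $R$ and detune the spin.

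(iv) Swap the beam and the cavity with a resonant pulse of duration $\pi/2g$.

\textbf{Result 4.} \emph{For all parameters in Eq.~(\ref{ME}), including $\gamma=0$, the heralded state has fidelity at least $1-\epsilon$ with $|\Phi\rangle$ after a known phase shift, where}
\begin{align}
\epsilon={}&\frac{\gamma}{2\lambda^2t}+\Big(\frac53\Gamma+\gamma_{\rm s}+\frac76\gamma\Big)t+\frac23\lambda^2t^2\nonumber\\
&+\frac32n_0+\frac{3\Gamma+\kappa/2}{g}.\label{pulse}
\end{align}
\emph{The heralding probability is at least $2\lambda^2t^2(1-\epsilon)$.}

The derivation is in Appendix~\ref{D}. For $\gamma>0$ we choose $t=\sqrt{3\gamma/10\Gamma}/\lambda$, which gives
\begin{align}
\epsilon={}&\sqrt{\frac{10}{3C}}\Big[1+\frac{3\gamma_{\rm s}+7\gamma/2}{10\Gamma}\Big]+\frac{\gamma}{5\Gamma}\nonumber\\
&+\frac32n_0+\frac{3\Gamma+\kappa/2}{g}.
\end{align}
Consider a hot, weakly coupled beam with $\lambda\le\Gamma$, $\gamma_{\rm s}\ll\Gamma$ and $C\gg1$, so that $\gamma/\Gamma\le1/C$. If $n_0$ and $(\Gamma+\kappa)/g$ are small compared with $\delta$, then $\epsilon$ exceeds the optimum of Result 2 only by the factor $\sqrt{10/9}\simeq1.054$.

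We next take $\gamma=0$, as in Ref.~\cite{Li}. Shortening the pulse gives
\begin{equation}
\epsilon\to\frac32n_0+\frac{3\Gamma+\kappa/2}{g}
\end{equation}
for any $\lambda>0$ and any $\gamma_{\rm s}$. For comparison, the virtual-phonon swap of Ref.~\cite{Li} lasts $\pi/2\beta\lambda$, where $\beta$ is the ratio of $g$ to the mechanical detuning, and heats the cavity at the rate $\beta^2\Gamma$. Balancing this heating against loss and dephasing gives an estimated error of order $\sqrt{\Gamma(\kappa+\gamma_{\rm s})}/\lambda$, however large $g$ is.

As an illustration, let $\lambda=\Gamma=\gamma_{\rm s}=\kappa$, for which that estimate is of order one. With $g=10^3\Gamma$ and $n_0=\Gamma t=10^{-3}$, Eq.~(\ref{pulse}) guarantees a fidelity above $99.2\%$. The heralding probability is about $2\times10^{-6}$ per attempt.

The price is therefore a low rate, a spin memory, good cooling and a fast swap. For the beam of Ref.~\cite{Li}, with $(g,\Gamma,\kappa)/2\pi=(16,3.2,6)$ kHz, the last term of Eq.~(\ref{pulse}) is $0.79$, and we claim no advantage there. The protocol moves the strong-coupling requirement from the single spin to the electromechanical link, where it can be met by driving. Errors in spin gates, readout and memory are not included in Eq.~(\ref{pulse}).

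\section{Applications}

\subsection{Quantum state transfer via heralded pairs}

Any transfer scheme can be applied to half of a Bell pair whose other half is kept in $R$. Its entanglement fidelity is therefore at most $F_*$, whether or not it is heralded.

Conversely, keep the unknown qubit in the memory and repeat the pair preparation until it succeeds, giving a state $\omega$. Then teleport \cite{Bennett} with a Bell measurement on the unknown qubit and $R$. Each of the four outcomes has probability $1/4$ for a maximally entangled input. It leaves the reference and the cavity in $\omega$, up to a known Pauli operator on the reference. The entanglement fidelity in the corresponding Pauli frame is thus $\langle\Phi|\omega|\Phi\rangle$.

A phase flip of the photon is undone by a phase shift. A bit flip is not a Gaussian operation, so it must be tracked classically, or the two outcomes that produce it must be rejected. With either convention the optimal transfer error is exactly $1-F_*$, and Result 4 gives a transfer error of at most $\epsilon$.

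\subsection{Nonclassical states of the cavity}

By Eq.~(\ref{general}), the Fock state $|n\rangle$ has optimal error $2\sqrt{n(n+1)/C}$ to leading order. A maximally entangled state of $R$ and the lowest $d$ Fock states has optimal error $\sqrt{(d^2-1)/C}$.

Result 1 also yields an exact threshold, derived in Appendix~\ref{C}: \emph{a cavity state with a negative Wigner function can be produced if and only if $C>4$.} Below this value no amount of amplification or postselection can create negativity.

\section{Conclusions}

We have characterized all spin-photon states that an NV spin, a hot mechanical resonator and a linear circuit can produce. The optimal error for transferring a qubit is $\sqrt{3/C}$ to leading order, where $C$ involves only the mechanical heating and the spin noise along the coupling. With a fast swap, a short heralded pulse nearly attains this value without strong spin-phonon coupling. Doing better requires a larger bare cooperativity, or a resource outside our class such as a nonlinear circuit element. The best tradeoff between fidelity and rate, and the optimum at bounded $g$, remain open.

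\appendix

\section{Reduction to a single-mode channel}\label{A}

\subsection{Simulation of the spin-motion coupling}

With $b=(x+ip)/\sqrt2$, the generator in Eq.~(\ref{ME}) is the sum of
\begin{align}
\mathcal L_x&=-\tfrac{i\lambda}{\sqrt2}[\sigma_xx,\,\cdot\,]+\Gamma\D[x]+\tfrac\gamma2\D[\sigma_x],\nonumber\\
\mathcal L_y&=+\tfrac{i\lambda}{\sqrt2}[\sigma_yp,\,\cdot\,]+\Gamma\D[p]+\tfrac\gamma2\D[\sigma_y],\label{split}
\end{align}
and of terms that generate allowed operations on one side only. By the Trotter formula, it suffices to treat protocols built from allowed operations and maps $e^{t\mathcal L_x}$, $e^{t\mathcal L_y}$. The latter two are related by local rotations. In the eigenbasis $|s,x\rangle$ of $\sigma_x$ and $x$, the map $e^{t\mathcal L_x}$ multiplies the density matrix by
\begin{equation}
\exp\big[-i\theta(sx-s'x')-\tfrac u2(s-s')^2-\tfrac v2(x-x')^2\big],\label{window}
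\end{equation}
where $\theta=\lambda t/\sqrt2$, $u=\gamma t/2$ and $v=\Gamma t$. Note that $uv=\delta^2\theta^2$.

We simulate this map as in Ref.~\cite{Filip}. The circuit side prepares a mode $w$ with a real, centered Gaussian wave function $\phi$ of position variance $\zeta$, and shifts its position by $x$. The mode travels to the spin side. On the way it receives random position and momentum shifts $\xi_1$ and $\xi_2$, with variances $u/\theta^2$ and $v$. The spin side applies $e^{-i\theta sw}$ and measures the momentum of $w$ with outcome $k$. The circuit side then applies $e^{ikx}$. Up to a phase, the Kraus operator is
\begin{equation}
e^{-i\theta sx}\,e^{i\xi_2x}\,e^{-i\theta s\xi_1}\,\hat\phi(k+\theta s-\xi_2),
\end{equation}
where $\hat\phi$ is the Fourier transform of $\phi$. Integrating over $k$ and averaging over $\xi_1,\xi_2$ gives Eq.~(\ref{window}) with $u$ replaced by $u+\zeta\theta^2$. As $\zeta\to0$ this converges to the required map on every state. The two noise variances have product $\delta^2$. Squeezing $w$ before transmission, and undoing this afterwards, therefore makes the transmission channel exactly $\N_\delta$.

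Now fix the complete classical record of a simulated protocol. The circuit side never receives a quantum system. It thus prepares a Gaussian state $\varrho$ of the transmitted modes $w=(w_1,\dots,w_N)$ and the cavity, which we label $c$. The spin side applies some completely positive map $\Lambda$ from $w$ to $R$. Every output is consequently a limit of mixtures of normalized states of the form
\begin{equation}
(\Lambda\otimes\id_c)(\sigma),\qquad\sigma=(\N_\delta^{\otimes N}\otimes\id_c)(\varrho).\label{steer}
\end{equation}
We may take $\varrho$ pure, since every Gaussian state is a mixture of pure Gaussian states.

\subsection{The steered channel}

Let $V$ be the covariance matrix of $\sigma$, and put
\begin{equation}
H=V+\tfrac i2\Omega=\begin{pmatrix}H_w&Q\\Q^T&H_c\end{pmatrix},
\end{equation}
where $Q$ is a real $2N\times2$ matrix. The added noise gives $H_w\ge\delta I$.

Every pure bipartite Gaussian state can be brought by local Gaussian unitaries to a product of two-mode squeezed states and vacua \cite{Botero}. Apply this to a Gaussian purification of $\sigma$, with $w$ as one party. Since $H_w>0$, each of the $N$ modes of that party has a partner. Hence $\sigma=(\id_w\otimes\E)(\Psi)$, where $\Psi$ is a pure Gaussian state of $w$ and $N$ modes $w'$, and $\E$ is a Gaussian channel from $w'$ to $c$. The state (\ref{steer}) equals $(\id_R\otimes\E)(\rho)$ with $\rho=(\Lambda\otimes\id_{w'})(\Psi)\ge0$.

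Up to a displacement, $\E$ maps $r$ to $Tr$ plus noise of covariance $Y$. Define $\eta$ by $T\Omega T^T=\eta\Omega$, and set
\begin{equation}
M=Y+\tfrac i2(1-\eta)\Omega.\label{M}
\end{equation}
For the pure state $\Psi$, the matrix $V_\Psi+\frac i2\Omega$ has rank $2N$ and the invertible block $H_w$. Its Schur complement therefore vanishes, i.e., $V_{w'w}H_w^{-1}V_{ww'}=V_{w'}+\frac i2\Omega$. Using $Q=V_{ww'}T^T$ and $V_c=TV_{w'}T^T+Y$, we find
\begin{equation}
M=H_c-Q^TH_w^{-1}Q\ge0.\label{schur}
\end{equation}

\subsection{A determinant identity}

We now show that, for every $N$,
\begin{equation}
\det M=\delta^2\eta,\qquad0\le\eta\le1.\label{det}
\end{equation}
Let $L=H_w^{-1}Q$ and $Z=\binom{-L}{I}$, so that $HZ=\binom0M$. The corresponding matrix for $\varrho$ is $H_0=H-\delta(I_w\oplus0)$, and
\begin{equation}
H_0Z=\binom{\delta L}{M}.
\end{equation}
Since $\varrho$ is pure, its covariance obeys $V_0\Omega V_0=\Omega/4$, which implies $H_0^T\Omega H_0=0$. Multiplying by $Z^T$ and $Z$ gives
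\begin{equation}
\delta^2L^T\Omega L+M^T\Omega M=0.\label{lag}
\end{equation}
For a $2\times2$ matrix, $M^T\Omega M=(\det M)\Omega$. Next, $H_w^T=\bar H_w$ and $H_w-\bar H_w=i\Omega$, so
\begin{equation}
iL^T\Omega L=Q^T(\bar H_w^{-1}-H_w^{-1})Q=M-\bar M-i\Omega=-i\eta\Omega,
\end{equation}
by Eqs.~(\ref{schur}) and (\ref{M}). Equation (\ref{lag}) now gives $\det M=\delta^2\eta$, and $M\ge0$ gives $\eta\ge0$.

For the last inequality, $M=Z^\dagger H_0Z+\delta L^\dagger L\ge\delta L^\dagger L$. The columns $l_1,l_2$ of $L$ obey $|l_1^T\Omega l_2|=\eta$. This number is unchanged if $l_2$ is replaced by its component orthogonal to $l_1$, because $l_1^T\Omega l_1=0$. The Cauchy-Schwarz inequality then gives $\eta^2\le\det L^\dagger L$. Hence $\delta^2\eta\ge\delta^2\eta^2$, and $\eta\le1$.

By Eq.~(\ref{det}), $y=\sqrt{\det Y}$ obeys $y^2=(1-\eta)^2/4+\delta^2\eta$. With $A=y-(1-\eta)/2$ this is Eq.~(\ref{family}). Write $Y=ySS^T$ with $S$ symplectic. If $\eta>0$, the operators $Tr/\sqrt\eta$ form one canonical mode, and $\E$ acts on this mode as $\E_A$ conjugated by $S$. If $\eta=0$, they are replaced by the commuting pair $Tr$, and $\det Y=1/4$. Then $\E$ measures this pair and prepares a displaced pure Gaussian state, which gives a mixture of states (\ref{normal}) with $A=0$. This proves one inclusion in Result 1.

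\section{Realization of the channels}\label{B}

\subsection{An elementary heralded step}

Set $g=0$ and tune the spin to resonance. The memory holds a variable $s$ in a bounded interval, and a qubit that starts each step in a Bell state $|\Phi_0\rangle$ with the NV spin. Fix an integer $J$ and put $\mu=\lambda\sqrt{\delta/2\Gamma}$. A step consists of three operations.

(i) Squeeze the beam so that $x=fX$ and $p=P/f$, where $X,P$ are its quadratures before the step and $f^2\Gamma h=\delta/J$.

(ii) Evolve for a time $h$ and undo the squeezing.

(iii) Herald on a measurement operator proportional to $\langle\Phi_0|(1+s\sigma_x/\sqrt{Jh})$, controlled by $s$. A suitable multiple is a contraction, since $s$ is bounded.

All dissipators on the spin and the beam can be written with Hermitian operators, as in Eq.~(\ref{split}). The evolution is therefore an average of unitaries driven by white noise. The noise on the beam factors out as a random displacement $D$. It shifts $P$ with variance $\delta/J$ and $X$ with variance $O(h^2)$. The Dyson expansion of the remaining factor gives
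\begin{equation}
D\Big[1-i\sqrt{h/J}\,\mu\sigma_xX-i\sqrt h\sum_j\sqrt{\gamma_j}\,z_j\sigma_j+O(h)\Big].
\end{equation}
Here $\gamma_x=\gamma_y=\gamma/2$, $\gamma_z=\gamma_{\rm s}$, and the $z_j$ are independent standard normal variables. The $\sigma_yP$ coupling is $O(h^{3/2})$. The remainder estimate holds in mean square on vectors with finite moments of $X$ and $P$. These moments stay bounded, because the spin shifts $X$ and $P$ only by bounded amounts.

Since $\langle\Phi_0|\sigma_j|\Phi_0\rangle=0$ and $\langle\Phi_0|\sigma_x\sigma_j|\Phi_0\rangle$ vanishes unless $j=x$, the heralded Kraus operator tends, as $h\to0$, to
\begin{equation}
D\big[1-i\mu sX/J-isz_x\sqrt{\gamma/2J}\big].
\end{equation}
After averaging, $J$ steps multiply the density matrix by
\begin{equation}
e^{-\delta(X-X')^2/2}\Big[\Big(1-\frac{i\mu sX}{J}\Big)\Big(1+\frac{i\mu s'X'}{J}\Big)+\frac{\gamma ss'}{2J}\Big]^J.\label{steps}
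\end{equation}
As $J\to\infty$, the $J$th power tends to $e^{-i\mu(sX-s'X')+\gamma ss'/2}$. Its modulus is at most $\exp[\mu^2(s^2X^2+s'^2X'^2)/2J+\gamma|ss'|/2]$. For a Gaussian initial wave function of the beam, dominated convergence therefore applies to the Hilbert-Schmidt norm and to the trace. For positive operators, these two limits imply convergence in trace norm.

\subsection{The additive noise channel}

Consider a state $\chi$ of $R$ and one mode with components
\begin{equation}
\chi_j(X)=\int ds\,\tilde\chi_j(s)e^{-i\mu sX},
\end{equation}
where the $\tilde\chi_j$ are continuous and compactly supported. Such states are dense. Prepare the memory with amplitudes $\tilde\chi_j(s)e^{-\gamma s^2/4}$, and the beam with a real Gaussian wave function $\varphi(X)$. Apply the steps above, and herald on the uniform superposition of $s$. The output kernel is proportional to
\begin{align}
&\varphi(X)\varphi(X')\,e^{-\delta(X-X')^2/2}\int ds\,ds'\,\tilde\chi_j(s)\tilde\chi_k^*(s')\nonumber\\
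&\qquad\times e^{-i\mu(sX-s'X')}e^{-\gamma(s-s')^2/4}.
\end{align}
The two noise factors are random shifts of $P$ with variance $\delta$, and of $X$ with variance $\gamma/2\mu^2=\delta$. As $\varphi$ becomes broad, the output tends to $(\id_R\otimes\N_\delta)(|\chi\rangle\langle\chi|)$. A final swap places it in the cavity.

\subsection{The remaining channels}

Put $G=1+A$ and $B=G-\eta$, so that $AB=\delta^2\eta$. The channel $\E_A$ is a pure loss of transmissivity $\eta/G$ followed by a quantum-limited amplifier of gain $G$. With $\hat n=a^\dagger a$, its Kraus operators are \cite{Ivan}
\begin{equation}
K_{kl}=\frac{(A/G)^{k/2}(B/G)^{l/2}}{\sqrt{G\,k!\,l!}}\,a^{\dagger k}\Big(\frac{\sqrt\eta}{G}\Big)^{\hat n}a^l.\label{kraus}
\end{equation}
For $0<A\le\delta$, let $\nu=\delta/(1+\delta)$, $\tau=A/G\nu\le1$ and $\tau'=\nu G/B$. Multiply the Kraus operators of $\N_\delta$ by $\tau^{\hat n/2}$ on the left and by $\tau'^{-\hat n/2}$ on the right. By $AB=\delta^2\eta$, the result is Eq.~(\ref{kraus}) up to a common constant.

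For inputs with bounded photon number, which are dense, the right factor is absorbed into $\chi$. The left factor is noiseless attenuation \cite{Micuda}. It is realized with a beam splitter of transmissivity $\tau$, by heterodyning the unused port and accepting outcomes in a shrinking disk around zero. Gaussian unitaries, random mixing and preparation of the vacuum are allowed operations. This completes the proof of Result 1.

\section{Fidelity bounds}\label{C}

A fidelity with a pure target is linear and continuous in the state. It is therefore enough to consider the states (\ref{normal}).

\subsection{Bell state and Wigner negativity}

We use the photon parity, as in the analysis of teleported negativity in Ref.~\cite{Mista}. The channel $\E_A$ maps $|\alpha\rangle$ to a Gaussian state of variance $A+1/2$ centered at $\sqrt\eta\,\alpha$. Its parity is $e^{-2\eta|\alpha|^2/(1+2A)}/(1+2A)$. Comparison with $\langle\alpha|q^{\hat n}|\alpha\rangle=e^{-(1-q)|\alpha|^2}$ gives
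\begin{equation}
\E_A^\dagger\big[(-1)^{\hat n}\big]=\frac{q^{\hat n}}{1+2A},\qquad q=1-\frac{2\eta}{1+2A},\label{parity}
\end{equation}
with $-1<q\le1$.

For $A=0$ the output is separable and $F\le1/2$. For $A>0$, a displacement in $U$ can be absorbed into $\rho$, and the rest of $U$ commutes with parity. Let $p_j$ be the probability of $|j\rangle_R$, and $f_j$ the conditional probability of $j$ photons. The Cauchy-Schwarz inequality gives
\begin{equation}
F\le\tfrac12\big(\sqrt{p_0f_0}+\sqrt{p_1f_1}\big)^2\le\tfrac12(f_0+f_1).
\end{equation}
Both conditional states are outputs of the same channel. Bounding $f_0$ and $f_1$ by the probabilities of even and odd parity gives
\begin{equation}
2f_0\le1+\frac1{1+2A},\qquad2f_1\le1+\frac{\max(0,-q)}{1+2A}.
\end{equation}
If $q\ge0$, then $F\le3/4$. Otherwise $2F-1\le\eta/(1+2A)^2$. Since $(1+2A)^2\ge(1+A)(1+3A)$,
\begin{equation}
\frac{(1+2A)^2}{\eta}\ge\Big(1+\frac{\delta^2}{A}\Big)(1+3A)\ge(1+\sqrt3\,\delta)^2.
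\end{equation}
This proves Eq.~(\ref{upper}).

For Eq.~(\ref{lower}), take $A=\delta/\sqrt3$ and an input proportional to $K_{00}^\dagger|\Phi\rangle$. The Kraus operator $K_{00}$ alone contributes $\|K_{00}^\dagger\Phi\|^2=(1+\eta/G^2)/2G$ to the fidelity. Here $G=G_0$ and $\eta/G=1/(1+\sqrt3\,\delta)$, as required.

The Wigner function is a displaced parity. By Eq.~(\ref{parity}), $\E_A$ can produce negative values exactly when $q<0$, for example from the input $|1\rangle$. With Eq.~(\ref{family}), $q<0$ reads $A(1-2\delta^2)>\delta^2$. This holds for some $A\le\delta$ exactly when $\delta<1/2$, that is, $C>4$. Nonnegativity is preserved by Gaussian unitaries, mixing and limits, which proves the threshold.

\subsection{General targets}

For $M\ge0$ of the form (\ref{M}) with $\eta\ge0$, let $\E^M$ be the single-mode channel with $T=\sqrt\eta\,I$ and noise $Y$. Up to displacements, the states (\ref{normal}) are the outputs of the channels $\E^M$ obeying Eq.~(\ref{det}).

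Let $\Pi=|\psi\rangle\langle\psi|$, let $\chi(\xi)=\Tr_c[\Pi e^{i\xi\cdot r}]$, which is an operator on $R$, and let $W(\xi)=\Tr[\chi^\dagger\chi]/2\pi$. Parseval's identity for $\Pi$ and for $[r_j,\Pi]$ gives
\begin{equation}
\int W\,d^2\xi=1,\qquad\int W\xi\xi^T\,d^2\xi=2\,\adj V,\label{moments}
\end{equation}
where $\adj$ denotes the adjugate. All higher moments of $W$ are finite. An input $\rho$ with characteristic function $\chi_\rho$ gives the fidelity
\begin{equation}
F=\int\frac{d^2\xi}{2\pi}\,\Tr\big[\chi(\xi)^\dagger\chi_\rho(\sqrt\eta\,\xi)\big]e^{-\xi^TY\xi/2}.\label{overlap}
\end{equation}
The Cauchy-Schwarz inequality and $\Tr\rho^2\le1$ yield $F^2\le\eta^{-1}\int We^{-\xi^TY\xi}d^2\xi$. Expanding with Eq.~(\ref{moments}), we obtain, uniformly in $\rho$,
\begin{align}
1-F&\ge\ell(M)-O(\|M\|^2),\label{first}\\
\ell(M)&=\Tr[Y\adj V]-\tfrac12(1-\eta)=\Tr[M\,\adj H_\psi].\nonumber
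\end{align}
Here $H_\psi=V+\frac i2\Omega$ is positive definite, so $\|M\|=O(\ell(M))$. Put $\ell_0=2\delta\sqrt{\det H_\psi}=\delta\sqrt{4\det V-1}$. The inequality of arithmetic and geometric means, together with Eq.~(\ref{det}), gives $\ell(M)\ge\ell_0\sqrt\eta$.

If $\ell(M)\le\ell_0$, then $\|M\|$ and $1-\eta$ are $O(\delta)$, and Eq.~(\ref{first}) gives $1-F\ge\ell_0-O(\delta^2)$.

If $\ell(M)>\ell_0$, put $M_1=\ell_0M/\ell(M)$, whose gain $\eta_1$ is positive. The composition rule $\E^{M_1}\circ\E^{M_2}=\E^{M_1+\eta_1M_2}$, with $M_2=(M-M_1)/\eta_1\ge0$, shows that the output is also an output of $\E^{M_1}$. Equation (\ref{first}) for $M_1$ gives the same bound. In both cases the gain used is positive for small $\delta$, so a final displacement can be absorbed into the input.

To attain the bound, take $\rho=\Pi$ and $M=\delta\sqrt{\eta/\det H_\psi}\,H_\psi$, where $\eta\in(0,1)$ solves $1-\eta=\delta\sqrt{\eta/\det H_\psi}$. This $M$ has the form (\ref{M}), obeys Eq.~(\ref{det}), and has $\ell(M)=\ell_0\sqrt\eta$. Expand Eq.~(\ref{overlap}) using Eq.~(\ref{moments}) and $\int\xi\cdot\nabla W\,d^2\xi=-2$. The result is $1-F=\ell(M)+O(\delta^2)$, which proves Result 3.

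\section{Error of the short pulse}\label{D}

\subsection{Trajectory without jumps}

We unravel Eq.~(\ref{ME}) into quantum jumps, using $\D[\sigma_z]=4\D[P_\dn]$ with $P_\dn=|\dn\rangle\langle\dn|$. The beam starts in the vacuum with probability at least $1-n_0$. Without jumps, its joint state with the spin is $c|\up,0\rangle-id|\dn,1\rangle$, where
\begin{equation}
\dot c=-\lambda d-k_0c,\qquad\dot d=\lambda c-k_1d,
\end{equation}
$k_0=(\Gamma+\gamma)/2$ and $k_1=(3\Gamma+\gamma)/2+2\gamma_{\rm s}$. The amplitudes are real, with $|c|\le1$ and $|d|\le\lambda t$. The integral form of these equations gives
\begin{align}
c&\ge1-k_0t-\tfrac12\lambda^2t^2,\nonumber\\
d&\ge\lambda t\big[1-\tfrac12(k_0+k_1)t-\tfrac16\lambda^2t^2\big].
\end{align}

During the swap, the no-jump amplitude of the vacuum is $e^{-\pi\Gamma/4g}$. A phonon is damped at the amplitude rate $3\Gamma/2$, and a photon at $(\Gamma+\kappa)/2$. By Duhamel's formula around the ideal swap, the transfer amplitude is, apart from a known phase, at least
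\begin{align}
&1-\int_0^{\pi/2g}\Big(\frac{3\Gamma}2\cos gt'+\frac{\Gamma+\kappa}2\sin gt'\Big)dt'\nonumber\\
&\qquad=1-\frac{2\Gamma+\kappa/2}{g}.
\end{align}
Including the factor $\lambda t$ from the measurement, the overlap with $|\Phi\rangle$ is at least $\sqrt2\,\lambda t(1-e_1/2)$, where
\begin{equation}
e_1=\Big(\frac32\Gamma+\gamma+\gamma_{\rm s}\Big)t+\frac23\lambda^2t^2+\frac{3\Gamma+\kappa/2}{g}.
\end{equation}
We may assume $e_1\le1$, as Result 4 is otherwise trivial. All other trajectories contribute positively. The unnormalized fidelity, and hence also the heralding probability, is therefore at least $2\lambda^2t^2(1-n_0)(1-e_1)$.

\subsection{Heralding probability}

Let $P_\up=1-P_\dn$, $n_b=b^\dagger b$ and $j=i\langle b\sigma_+-b^\dagger\sigma_-\rangle$. During the pulse, Eq.~(\ref{ME}) gives exactly
\begin{align}
\partial_t\langle P_\dn\rangle&=\lambda j+\gamma\langle P_\up-P_\dn\rangle,\nonumber\\
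\partial_tj&=2\lambda\langle P_\up(n_b+1)-P_\dn n_b\rangle-(\gamma+2\gamma_{\rm s})j,\nonumber\\
\partial_t\langle P_\up+n_b\rangle&=\Gamma+\gamma\langle P_\dn-P_\up\rangle.
\end{align}
The expectation value in the second line is at most $\langle P_\up+n_b\rangle\le1+n_0+(\Gamma+\gamma)t$. Integrating twice from $j=\langle P_\dn\rangle=0$ gives
\begin{equation}
\langle P_\dn\rangle\le\gamma t+\lambda^2t^2\big[1+n_0+\tfrac13(\Gamma+\gamma)t\big].
\end{equation}
The heralding probability $\lambda^2t^2\langle P_\up\rangle+\langle P_\dn\rangle$ is thus at most $2\lambda^2t^2(1+e_2)$, with
\begin{equation}
e_2=\frac{n_0}2+\frac{(\Gamma+\gamma)t}6+\frac{\gamma}{2\lambda^2t}.
\end{equation}
The normalized fidelity is at least $1-n_0-e_1-e_2=1-\epsilon$, which proves Result 4.

\begin{thebibliography}{99}
\bibitem{Rabl} P. Rabl \emph{et al.}, Phys. Rev. B \textbf{79}, 041302(R) (2009).
\bibitem{Li} P.-B. Li, Y.-C. Liu, S.-Y. Gao, Z.-L. Xiang, P. Rabl, Y.-F. Xiao, and F.-L. Li, Phys. Rev. Applied \textbf{4}, 044003 (2015); arXiv:1503.02437.
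\bibitem{Neuman} T. Neuman \emph{et al.}, arXiv:2003.08383.
\bibitem{Raniwala} H. Raniwala \emph{et al.}, arXiv:2202.11291.
\bibitem{FLi} F. Li \emph{et al.}, arXiv:2609.16364.
\bibitem{Leroux} C. Leroux, L. C. G. Govia, and A. A. Clerk, Phys. Rev. Lett. \textbf{120}, 093602 (2018).
\bibitem{LiNori} P.-B. Li, Y. Zhou, W.-B. Gao, and F. Nori, Phys. Rev. Lett. \textbf{125}, 153602 (2020).
\bibitem{Tiwari} A. Tiwari, C. Cormick, and C. Arenz, arXiv:2602.16655.
\bibitem{Schuetz} M. J. A. Schuetz, G. Giedke, L. M. K. Vandersypen, and J. I. Cirac, Phys. Rev. A \textbf{95}, 052335 (2017).
\bibitem{Rosenfeld} E. Rosenfeld, R. Riedinger, J. Gieseler, M. Schuetz, and M. D. Lukin, Phys. Rev. Lett. \textbf{126}, 250505 (2021).
\bibitem{Filip} R. Filip, arXiv:quant-ph/0404010; see also M. N. Notarnicola and R. Filip, arXiv:2603.12866.
\bibitem{Hofmann} H. F. Hofmann, arXiv:quant-ph/0506002.
\bibitem{Kafri} D. Kafri, J. M. Taylor, and G. J. Milburn, New J. Phys. \textbf{16}, 065020 (2014).
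\bibitem{Walschaers} M. Walschaers and N. Treps, Phys. Rev. Lett. \textbf{124}, 150501 (2020).
\bibitem{AAV} Y. Aharonov, D. Z. Albert, and L. Vaidman, Phys. Rev. Lett. \textbf{60}, 1351 (1988). A related use of ancillas to reach metrological noise limits is in S. Zhou and L. Jiang, Phys. Rev. Research \textbf{2}, 013235 (2020).
\bibitem{Micuda} M. Mi\v{c}uda \emph{et al.}, Phys. Rev. Lett. \textbf{109}, 180503 (2012).
\bibitem{Blandino} R. Blandino, M. Barbieri, P. Grangier, and R. Tualle-Brouri, arXiv:1407.6798.
\bibitem{DLCZ} L.-M. Duan, M. D. Lukin, J. I. Cirac, and P. Zoller, Nature \textbf{414}, 413 (2001).
\bibitem{Galland} C. Galland, N. Sangouard, N. Piro, N. Gisin, and T. J. Kippenberg, Phys. Rev. Lett. \textbf{112}, 143602 (2014).
\bibitem{Rao} D. D. B. Rao, S. A. Momenzadeh, and J. Wrachtrup, arXiv:1605.06812; V. Montenegro, R. Coto, V. Eremeev, and M. Orszag, arXiv:1612.03198.
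\bibitem{Eisert} J. Eisert, S. Scheel, and M. B. Plenio, Phys. Rev. Lett. \textbf{89}, 137903 (2002).
\bibitem{Niset} J. Niset, J. Fiur\'a\v{s}ek, and N. J. Cerf, Phys. Rev. Lett. \textbf{102}, 120501 (2009).
\bibitem{Berry} D. W. Berry and A. I. Lvovsky, Phys. Rev. Lett. \textbf{105}, 203601 (2010).
\bibitem{Upadhyaya} T. Upadhyaya, O. Hahn, U. Chabaud, and N. Koukoulekidis, arXiv:2610.37755.
\bibitem{Bennett} C. H. Bennett \emph{et al.}, Phys. Rev. Lett. \textbf{70}, 1895 (1993).
\bibitem{Botero} A. Botero and B. Reznik, Phys. Rev. A \textbf{67}, 052311 (2003).
\bibitem{Ivan} J. S. Ivan, K. K. Sabapathy, and R. Simon, Phys. Rev. A \textbf{84}, 042311 (2011).
\bibitem{Mista} L. Mi\v{s}ta, Jr., R. Filip, and A. Furusawa, arXiv:1012.5616.
\end{thebibliography}

\end{document}
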